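# Survival of a Resonantly Driven Bose-Einstein Condensate: An Exact Many-Body Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact $N$-atom dynamics of a $\delta$-kicked Bose-Einstein condensate with contact interactions. For weak interactions, weaker kicks, and periods commensurate with the Talbot time, we prove that the noncondensate fraction stays small for a stretched-exponentially long time, uniformly in $N$ and even on resonance. At the primary resonance the population of excited modes saturates at the two-thirds power of the ratio of kick strength to interaction strength, and this power is optimal.

---

A Bose-Einstein condensate (BEC) loses atoms rapidly when its Gross-Pitaevskii equation (GPE) is dynamically unstable. First-order number-conserving theory then predicts exponential growth of the noncondensate [1,2], and the mean-field description fails after a time of order $\ln N$ [3]. Whether a condensate remains after this time is a question about the full many-body dynamics.

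The $\delta$-kicked BEC on a ring is a standard setting for this question. Its resonances, with their sharp cut-offs, were analyzed by Monteiro and co-workers [4]. Billam and Gardiner [5] integrated the second-order equations of Gardiner and Morgan [6] numerically, and found that the back-action of the noncondensate halts its growth; see also Ref. [7]. Their evidence comes from a truncated theory, with a parameter scan over 100 kicks. The rigorous results known to us do not settle the matter. Mean-field theorems for contact interactions [8] do not reach past the instability time. Polynomially long times have been reached on a torus for a stable, undriven condensate [9]. Prethermalization theorems [10] give exponentially long times, but assume bounded interactions and a fast drive.

In this Letter we prove that the growth is halted in the exact dynamics, in a weak-coupling regime that includes resonances. The bound holds for a stretched-exponentially long time that does not depend on $N$. The proof combines Lochak's averaging about a periodic flow [11], previously applied to classical nonlinear Schrödinger equations [12], with a truncated Magnus series as in Ref. [10]. Two further ingredients are needed: a few-body norm adapted to a nearly pure condensate, and a smoothing estimate of Kato's type [13] that is uniform in $N$.

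We use the model and units of Ref. [5]. Between kicks, $N$ bosons on a ring of length $2\pi$ evolve under

$$H=K+g_T\sum_{i<j}\delta(\theta_i-\theta_j),\qquad K=\sum_iK_i=-\tfrac12\sum_i\partial_{\theta_i}^2. \tag{1}$$

The kick $e^{-i\kappa V}$, with $V=\sum_i\cos\theta_i$ and $\kappa\ge0$, acts at $t=0,T_p,2T_p,\dots$. We write $\mu=g_T(N-1)/2\pi>0$ for the mean-field energy. Let $P_i$ project atom $i$ onto zero momentum, and set $Q_i=1-P_i$ and $N_+=\sum_iQ_i$. We control

$$\nu(t)=\langle N_+\rangle/N,$$

which is the response $1-n_0$ of Ref. [5]. The largest eigenvalue of the normalized one-body density matrix is at least $1-\nu$. Hence the noncondensate fraction obeys $n_t\le\nu$, and the coherence (the trace of the square of that matrix) is at least $1-2\nu$.

**Theorem.** *Fix $T_{\max}$. There are constants $\varepsilon_0,c,C>0$, depending only on $T_{\max}$, with the following property. Let $T_p\le T_{\max}$, let $\tau>0$ be an integer multiple of both $T_p$ and $4\pi$, and let $p$ be a positive integer. Suppose that, for some $\varepsilon\le\varepsilon_0$,*

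$$\mu\le\varepsilon,\quad \kappa\le\mu T_p\varepsilon^{3/2},\quad \Big|\frac{\mu\tau}{2\pi p}-1\Big|\le\varepsilon,\quad p\le\varepsilon^{-2/3},\quad N\ge\varepsilon^{-2}.$$

*Then every bosonic initial state satisfies*

$$\nu(t)\le C\Big[\varepsilon+\frac{\nu(0)}{\varepsilon}\Big]\qquad\text{for }0\le t\le\mu^{-1}\exp\!\big[c\,(p\varepsilon)^{-1/2}\big]. \tag{2}$$

No nonresonance condition is imposed. We show below that the ground state has $\nu(0)\le C\mu^2$, so that $n_t\le C\varepsilon$ for this initial condition.

The mechanism is visible in the averaged interaction, familiar from the kicked nonlinear rotor [14]. Let $\Sigma$ exchange two atoms, and let $\Delta$ project onto pair states with equal momenta. Free motion averages the contact potential, over a period $2\pi$, to $\bar w=(1+\Sigma-\Delta)/2\pi$. On bosonic states this gives

$$g_T\sum_{i<j}\bar w_{ij}=\frac{\mu N}{2}+\mu N_+-\frac{\mu N}{2}Z, \tag{3}$$

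where $Z$ is the average of $Q_iQ_j(1+\Delta_{ij})$ over pairs. It commutes with $N_+$ and obeys

$$N_+(N_+-1)/N^2\le Z\le 2N_+^2/N^2. \tag{4}$$

A resonant drive can compensate the linear term in Eq. (3), but the last term then detunes the resonance. We will construct an almost conserved operator whose leading part is $Z$.

To work with bounded generators, we replace the contact potential by $w=\bar w+\Theta(\delta-\bar w)\Theta\ge0$, where $\Theta$ cuts off the modulus of the relative momentum. All estimates will be independent of the cut-off. At fixed $N$, the quadratic forms of the two Hamiltonians differ by $o(1)(K+1)$ as the cut-off is removed. The propagators therefore converge strongly, and Eq. (2) passes to the limit.

We put $\mu'=2\pi p/\tau$ and use the interaction picture of $K+\mu'N_+$, whose propagator equals the identity at $t=\tau$. Each kick is represented exactly by a pulse of duration $T_p$ during which the clock $t$ is stopped. This defines a new time $s$, with $\dot t=dt/ds\in\{0,1\}$. Up to a scalar, the generator is

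$$h(s)=\dot t\Big[g_T\sum_{i<j}o_{ij}(t)-\frac{\mu N}{2}Z+(\mu-\mu')N_+\Big]+(1-\dot t)\frac{\kappa}{T_p}V(t), \tag{5}$$

where $o(t)=w(t)-\bar w$. It has period $2\tau$. We regard $h$ as a permutation-invariant operator on the full, unsymmetrized tensor product.

We also set

$$\sigma=(p\varepsilon)^{1/2},\qquad x=\Lambda\varepsilon,\qquad Y=\frac{N_+}{xN},\qquad m=\lfloor c_0/\sigma\rfloor .$$

We choose $\Lambda$ large, then $c_0$ small, and finally $\varepsilon_0$ small. Until the last step of the proof, constants $C$ are independent of $\Lambda$ and $c_0$. The hypotheses give

$$\pi p\le\mu\tau\le4\pi p,\quad (\mu+\mu')\tau^{1/2}\le C\sigma,\quad px\le\sigma,\quad xN\ge m^2/c_0^2 .$$

They also give $m\ge\frac12c_0\varepsilon^{-1/6}$, so that $e^{m}$ exceeds any fixed power of $1/\varepsilon$.

Although $w$ has no bound uniform in the cut-off, its time integrals do. Define $\rho(s)=[1+\dot t\,w(t)]^{1/2}$.

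**Lemma 1.** *Let $I$ be an interval with $|I|\le1$, on which $\|\psi(s)-\psi(s')\|\le a(|s-s'|/|I|)^{1/2}$. Then*

$$\|\rho\psi\|_{L^2(I)}\le C_0|I|^{1/4}\big(\sup\|\psi\|+a\big). \tag{6}$$

*Moreover, $\|\int_{t_0}^{t_0+2\pi}o(t)\,dt\|\le C\mu'$ for every $t_0$.*

*Proof.* At fixed total momentum, the relative momentum $\zeta$ runs over $\mathbb Z$ or $\mathbb Z+\frac12$, and every matrix element of $\delta$ equals $1/2\pi$. The frequencies are $\zeta^2+\mu'e$, where $e\in\{0,1,2\}$ counts the excited atoms.

Majorize the indicator of a clock interval of length at most $|I|$ by a Fejér kernel whose Fourier transform is $O(|I|)$ and is supported in $[-1/|I|,1/|I|]$. For each $\zeta$, at most $C|I|^{-1/2}$ values of $\zeta'$ satisfy $|\zeta^2-\zeta'^2|\le1+1/|I|$. Schur's test then gives $\int_I\rho^2ds\le C|I|^{1/2}$. This is Eq. (6) for constant $\psi$.

For general $\psi$, use step approximations on $2^j$ equal pieces of $I$. Successive approximations differ by a vector of norm at most $a2^{-j/2}$ on each piece. The squared contribution of level $j$ is thus at most $C2^j(2^{-j}|I|)^{1/2}a^22^{-j}$. The square roots of these terms sum to $Ca|I|^{1/4}$.

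For the last claim, decompose $o(t)$ into blocks with fixed $e,e'$. Each is $e^{i\mu'(e-e')t}$ times its value at $\mu'=0$, which has zero mean. The phase varies by $O(\mu')$ over a period. The claim follows from Cauchy-Schwarz and Eq. (6) at $\mu'=0$. ∎

We next introduce norms. For vector- or operator-valued functions on $[0,2\tau]$, let

$$\|\psi\|_*=\sup_s\|\psi(s)\|+\tau^{1/2}\sup_{0<|s-s'|\le1}\frac{\|\psi(s)-\psi(s')\|}{|s-s'|^{1/2}} .$$

For operator-valued $X$, define the dual norm

$$\|X\|_\circ=\sup_I\ \sup_{\|\phi\|_*,\|\psi\|_*\le1}\Big(\frac{\tau}{|I|}\Big)^{1/2}\Big|\int_I\langle\phi,X\psi\rangle\,ds\Big| .$$

These definitions imply

$$\|AX\|_\circ,\ \|XA\|_\circ\le\|A\|_*\|X\|_\circ,\qquad \Big\|\int_0^sX\Big\|_*\le3\|X\|_\circ,\qquad\|X\|_\circ\le2\tau\sup\|X\| . \tag{7}$$

For a set $S$ of atoms and $0<z\le1$, put $D_S(z)=\prod_{i\in S}(P_i+\sqrt z\,Q_i)$. The default weight is $z=x$. A permutation-invariant operator $A$ is called $k$-body if it is a finite sum $\sum_aA_a$, with $A_a$ acting on a set $S_a$ of at most $k$ atoms. For either norm, we define

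$$[\![A]\!]=\inf\sum_a\|D_{S_a}A_aD_{S_a}\|,$$

where the infimum is over such decompositions.

By Maclaurin's inequality, the average of $D_S(z)^{-2}$ over sets of size $k$ is at most $(1+N_+/zN)^k$. Hence, for a bosonic unit vector $\Psi$,

$$\|D_S(z)^{-1}\Psi\|^2\le2^{|S|}\qquad\text{if $\Psi$ is supported on }N_+\le zN. \tag{8}$$

**Lemma 2.** *If $A$ is $k$-body, $X$ is $l$-body and $kl\le xN/2$, then $[A,X]$ is $(k+l-1)$-body and*

$$[\![\,[A,X]\,]\!]_\circ\le\frac{4kl}{xN}[\![A]\!]_*[\![X]\!]_\circ. \tag{9}$$

*As two-body operators,*

$$[\![h]\!]_\circ\le C\sigma xN,\qquad \Big[\!\!\Big[\int_0^{2\tau}h\,ds+\frac{\mu\tau N}{2}Z\Big]\!\!\Big]_*\le C\sigma^2xN. \tag{10}$$

*Proof.* Average a decomposition of $A$ over permutations. Terms supported on $S$ and $S'$ commute if these sets are disjoint, and they share $j$ atoms with probability at most $(kl/N)^j$. Also

$$D_{S\cup S'}A_SX_{S'}D_{S\cup S'}=(D_SA_SD_S)\,D_{S\cap S'}^{-2}\,(D_{S'}X_{S'}D_{S'}).$$

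The middle factor has norm $x^{-j}$. Using Eq. (7) and summing $2(kl/xN)^j$ over $j\ge1$ proves Eq. (9).

We now claim that $\|\dot t\,o\|_\circ\le C\tau^{1/2}$. Split $I$ into complete clock periods and one remainder. Each piece has length at most $4\pi+T_p$, and the remainder contributes at most $C|I|^{1/2}$ by Eq. (6). On a complete period, replace $\phi$ and $\psi$ by their initial values. This costs $C\tau^{-1/2}$ by Eq. (6), and what is left is $O(\mu')$ by Lemma 1. There are at most $|I|/2\pi$ complete periods, and $|I|\le2\tau$. The total is therefore at most $C|I|^{1/2}$, as claimed.

The blocks of $o$ with $e+e'\le1$ vanish, by momentum conservation and the subtraction of $\bar w$. The weights thus supply a factor $Cx$ for $o$. They supply $x^2$ for $Z$, $x$ for $N_+$, and $2\sqrt x$ for $V$, since $P\cos\theta\,P=0$. The four terms of Eq. (5) consequently contribute to $[\![h]\!]_\circ/xN$ at most $C$ times

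$$\mu\tau^{1/2},\qquad \mu\tau x,\qquad|\mu-\mu'|\tau,\qquad\frac{\kappa\tau}{T_p\sqrt x}.$$

The first two are $O(\sigma)$ and the last two are $O(\sigma^2)$. In the integral over a full cycle, the $Z$ term cancels in Eq. (10). By Lemma 1, the $o$ term there contributes only $C\mu\tau\mu'\le C\sigma^2$. ∎

We can now construct the almost conserved operator.

**Lemma 3.** *There is a self-adjoint, $(m+1)$-body operator $G(s)$ with $G(0)=G(2\tau)$ such that, on bosonic states and with $\Pi$ the projector onto $Y\le1$,*

$$\|\Pi(G-Z/x^2)\Pi\|\le C/\Lambda,\qquad\|G\|\le Cx^{-m-2}. \tag{11}$$

*The $(m+2)$-body operator $R=\dot G+i[h,G]$ satisfies $[\![R]\!]_\circ\le Cx^{-1}e^{-10m}$.*

*Proof.* Write the propagator of $\lambda h$ as a formal series $U_\lambda=e^{-i\Omega}$, with $\Omega=\sum_j\lambda^j\Omega_j$. The Magnus equation [15] is

$$\dot\Omega=\sum_{l\ge0}\frac{B_l}{l!}(-i\,\mathrm{ad}_\Omega)^l\,\lambda h,\qquad\Omega(0)=0,$$

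where the Bernoulli numbers obey $|B_l|\le l!$. Let $F_j(s)$ be the coefficient of $\lambda^j$ in $U_\lambda(s)\Omega(2\tau)U_\lambda(s)^\dagger$. Since $\Omega(2\tau)$ commutes with $U_\lambda(2\tau)$,

$$\dot F_j=-i[h,F_{j-1}],\qquad F_j(0)=F_j(2\tau)=\Omega_j(2\tau),\qquad F_0=0 .$$

Operators of order $j$ are $(j+1)$-body. We measure them by $|A|=[\![A]\!]/[(j-1)!\,xN]$. Since $a!\,b!\le(a+b-1)!$ for $a,b\ge1$, Eq. (9) becomes $|[A,X]|_\circ\le16|A|_*|X|_\circ$ up to total order $m+1$.

The series $\sum_j|\Omega_j|_*\lambda^j$ is then majorized, through order $m$, by the solution of $f=C\sigma\lambda/(1-16f)$. Its coefficients are Catalan numbers times powers, so $|\Omega_j|_*\le(C\sigma)^j$. Next, $|F_j|_*\le|\Omega_j|_*+C\sigma|F_{j-1}|_*$, which gives

$$[\![F_j]\!]_*\le xN\,(j-1)!\,(C\sigma)^j,\qquad j\le m. \tag{12}$$

Set $G=-2(\mu\tau Nx^2)^{-1}\sum_{j\le m}F_j$. The sum in $R$ telescopes, leaving the same prefactor times $i[h,F_m]$. Thus $[\![R]\!]_\circ\le Cx^{-1}(Cm\sigma)^m$, which is the stated bound for small $c_0$.

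By Eq. (8), a $k$-body operator obeys $\|\Pi A\Pi\|\le2^k[\![A]\!]_*$. We apply this to $F_1=\int_0^{2\tau}h$ using Eq. (10), and to the other terms using

$$\sum_{j=2}^m2^{j+1}(j-1)!(C\sigma)^j\le C'\sigma^2 .$$

The resulting error in $G$ is at most $C\sigma^2/(px)=C/\Lambda$. The bound on $\|G\|$ follows from $\|A\|\le x^{-k}[\![A]\!]_*$. ∎

To use the bound on $R$, we need time regularity of the many-body state. The whole state varies at a rate that grows with $N$, so we factor out the motion of all but a few atoms. Distributing the one-body terms over pairs, we write

$$h=\frac{\mu}{N}\sum_{i<j}h_{ij},\qquad|\langle\phi,h_{ij}\psi\rangle|\le C\|\rho_{ij}\phi\|\,\|\rho_{ij}\psi\| .$$

For a set $\mathcal A$ of atoms, let $U_{\mathcal A}(s)$ be the propagator obtained by keeping only the pairs inside $\mathcal A$.

**Lemma 4.** *There is a constant $c_1>0$ such that the following holds for $k\ge0$, $0<z\le1$ and $0<\ell\le c_1z^2/(k+2)^2$. Let $\psi(s)$ evolve under $U_{\mathcal A}$ on an interval $J\ni s_0$ with $|J|\le\ell/\mu$, and put $b=\max_{|S|\le k}\|D_S(z)^{-1}\psi(s_0)\|$. For $S\subset\mathcal B$ with $|S|\le k$ and $|\mathcal B|\le k+2$, define*

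$$\xi(s)=U_{\mathcal A\setminus\mathcal B}(s)^\dagger D_S(z)^{-1}\psi(s).$$

*Then $\|\xi\|\le3b$ on $J$, and $\|\xi(s)-\xi(s')\|\le\mu b\,(|s-s'|/\ell)^{1/2}$ for $|s-s'|\le\ell$.*

*Proof.* We use induction on $|\mathcal A|$, proving at the same time that, for every vector $f$ and every pair,

$$\|\rho_{ij}U_{\mathcal A}f\|_{L^2(I)}\le4C_0|I|^{1/4}\|f\|,\qquad|I|\le c_1/4. \tag{13}$$

Let $\Gamma$ be the least constant for which $\|\xi(s)-\xi(s')\|\le\mu\Gamma(|s-s'|/\ell)^{1/2}$ holds for all admissible $S,\mathcal B$ and $|s-s'|\le\ell$. It is finite because of the cut-off, and $\|\xi\|\le b+2\Gamma$ on $J$.

If $S$ avoids $i$ and $j$, take $\mathcal B=S\cup\{i,j\}$. Then $\rho_{ij}$ commutes with $U_{\mathcal A\setminus\mathcal B}$, and Eq. (6) gives

$$\|\rho_{ij}D_S^{-1}\psi\|_{L^2(I)}\le C_0|I|^{1/4}(b+3\Gamma),\qquad I\subset J,\ |I|\le\ell. \tag{14}$$

For general $S$ and $\mathcal B$, the curve $\xi$ is constant if $\mathcal A\cap\mathcal B=\emptyset$. Otherwise $\mathcal A\setminus\mathcal B$ is a proper subset of $\mathcal A$, and

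$$i\langle f,\dot\xi\rangle=\frac\mu N\sum_{i<j}\big\langle U_{\mathcal A\setminus\mathcal B}D_{S\cap\{i,j\}}^{-1}f,\ h_{ij}D_{S\setminus\{i,j\}}^{-1}\psi\big\rangle .$$

The sum is over the at most $(k+2)N$ pairs in $\mathcal A$ that meet $\mathcal B$. We integrate over $I$, bounding the left vector by the inductive hypothesis (13) and the right vector by Eq. (14). Since $\|D^{-1}_{S\cap\{i,j\}}\|\le1/z$, we obtain

$$\Gamma\le C(k+2)z^{-1}\ell^{1/2}(b+3\Gamma).$$

For small $c_1$ this forces $\Gamma\le b$, which proves the lemma for $\mathcal A$. Equation (14) with $k=0$ and $z=1$ then gives Eq. (13) for $\mathcal A$. ∎

*Proof of the Theorem.* We now restrict to bosonic states. We write $\chi(\cdot)$ for spectral projectors of $Y$, and set

$$y_0=10^{-3},\qquad \ell=c_1(y_0x)^2/(m^2+2)^2 .$$

Divide each cycle into equal steps of length between $\ell/2\mu$ and $\ell/\mu$. Let $U$ be the propagator over one step $J$, or over part of it. A prime will denote an operator at the end of $J$.

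First, one step cannot increase $Y$ by much. For $y_0\le y\le1$, apply Lemma 4 with $z=yx$ and $k=m^2$ to a unit vector supported on $Y\le y$. By Eq. (8), the evolved expectation of $D_S(z)^{-2}$ is at most $9\cdot2^{k}$. On $Y>16y$, its average over $|S|=k$ is at least $[(N_+-k)/zN]^k\ge8^k$. The same argument applies backward in time, so

$$\|\chi(Y>16y)\,U^{\pm1}\chi(Y\le y)\|\le3\cdot2^{-m^2}. \tag{15}$$

Second, $G$ barely changes during a step. For unit vectors $\Phi,\Psi$ supported on $Y\le1$,

$$\langle\Phi,(U^\dagger G'U-G)\Psi\rangle=\int_J\langle\Phi(s),R\,\Psi(s)\rangle\,ds .$$

A term $R_S$ of $R$ contributes $\int_J\langle\xi_\Phi,D_SR_SD_S\,\xi_\Psi\rangle\,ds$. Here the curves are those of Lemma 4, with $\mathcal A$ the set of all atoms, $\mathcal B=S$, $z=x$ and $k=m+2$. Extended as constants outside $J$, they obey $\|\xi\|_*\le C2^{m/2}/\ell$, because $\mu\tau^{1/2}\le1$. Lemma 3 therefore gives

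$$\|\Pi(U^\dagger G'U-G)\Pi\|\le C2^m\ell^{-2}x^{-1}e^{-10m}\le e^{-8m}. \tag{16}$$

We pass to the truncated operator $\tilde G=\Pi G\Pi+1-\Pi$, which has norm at most $3$. Both $G$ and $\tilde G$ change $Y$ by at most $(m+1)/xN\le y_0$. Let $\Psi$ be a unit vector supported on $Y\le y_0$. Then $\tilde G\Psi=G\Psi$ is supported on $Y\le2y_0$.

By Eq. (15) with $y=y_0$ and $y=17y_0$, the vector $U^\dagger\tilde G'U\Psi$ is supported on $Y\le272y_0<1$, up to an error $C2^{-m^2}$. Equations (11) and (15) also give $\|(\tilde G'-G')U\Psi\|\le Cx^{-m-2}2^{-m^2}$. Together with Eq. (16), these facts yield

$$\|(\tilde G'U-U\tilde G)\,\chi(Y\le y_0)\|\le e^{-7m}. \tag{17}$$

Third, small values of $\tilde G$ and of $Y$ go together; the argument is a version of energy localization for few-body operators [16]. Put $\gamma=y_0^2/12$ and $y_1=\sqrt\gamma/8$. Fix $\Lambda$ so that the first bound in Eq. (11) is at most $\beta=\gamma/16$. By Eq. (4):

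- The compression of $3-\tilde G\ge0$ to $Y\ge y_0/2$ has norm at most $3-2\gamma$.
- The compression of $\tilde G+\beta\ge0$ to $Y\le2y_1$ has norm at most $\gamma/4$.

Let $j=\lfloor y_1xN/(m+1)\rfloor$. Then $j$ applications of $\tilde G$ change $Y$ by at most $y_1\le y_0/2$. Consequently,

$$\|\chi(Y>y_0)(3-\tilde G)^j\|\le(3-2\gamma)^j,\qquad\|(\tilde G+\beta)^j\chi(Y\le y_1)\|\le(\gamma/4)^j .$$

Let $E_a$ project onto $\tilde G\le a$. Multiplying by the inverse powers on the ranges of $E_\gamma$ and $1-E_{\gamma/2}$ gives

$$\|\chi(Y>y_0)E_\gamma\|\le\Big(\frac{3-2\gamma}{3-\gamma}\Big)^j,\qquad\|(1-E_{\gamma/2})\chi(Y\le y_1)\|\le2^{-j}. \tag{18}$$

Since $xN\ge m^2/c_0^2$, both are at most $e^{-7m}$ for small $c_0$.

Finally, we iterate. For $a\le\gamma$, Eqs. (17) and (18) give $\|(\tilde G'U-U\tilde G)E_a\|\le7e^{-7m}$. For $d>0$, the operator $W=(1-E'_{a+d})UE_a$ satisfies

$$W=\int_0^\infty e^{-u\tilde G'}(\tilde G'W-W\tilde G)e^{u\tilde G}du ,$$

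so $\|W\|\le7e^{-7m}/d$. This is the Davis-Kahan bound [17].

Start from $a=\gamma/2$ and raise $a$ by $d=\gamma e^{-2m}/2$ at each step. Over at most $e^{2m}$ steps, the total leakage has norm at most $Ce^{-3m}$. These steps cover all $t\le e^m/\mu$. By Markov's inequality, the part of the initial state with $Y>y_1$ has squared norm at most $\nu(0)/y_1x$. Using Eq. (18) at the initial and final times, we conclude that

$$\nu(t)\le y_0x+\Big[\big(\nu(0)/y_1x\big)^{1/2}+Ce^{-3m}\Big]^2 .$$

This proves Eq. (2). ∎

As in Ref. [5], we now start from the ground state of $H$. Write $H=(N-1)^{-1}\sum_{i<j}(K_i+K_j+2\pi\mu\delta_{ij})$ and let $\mathcal K=\langle K_1+K_2\rangle\ge\nu(0)$. Split the state using $P_1P_2$ and its complement, and discard the nonnegative term of $\delta_{12}$ within the complement. Cauchy-Schwarz with $\sum_{k\ne0}k^{-2}<\infty$ bounds the cross term, giving

$$2\pi\langle\delta_{12}\rangle\ge1-2\mathcal K-C\sqrt{\mathcal K}.$$

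Comparison with the uniform product state gives $\mathcal K+2\pi\mu\langle\delta_{12}\rangle\le\mu$. Hence $\nu(0)\le\mathcal K\le C\mu^2$.

For this initial state, the condition on $\mu\tau$ can be removed at the price of weaker exponents.

**Corollary.** *Let $T_p=4\pi r/r'\le T_{\max}$, where $r,r'$ are positive integers and $r\le1/\mu$. If $\eta=\max\{\mu,(\kappa/\mu T_p)^{2/3}\}$ is sufficiently small and $N\ge\eta^{-2}$, then*

$$n_t\le\nu\le C\eta^{1/2}\qquad\text{for }t\le\mu^{-1}\exp(c\,\eta^{-1/4}).$$

*Proof.* Dirichlet's approximation theorem gives integers $1\le p\le\eta^{-1/2}$ and $j$ with $|p/(2\mu r)-j|\le\eta^{1/2}$. Since $2\mu r\le2$, we have $j\ge1$. Take $\tau=4\pi rj$ and $\varepsilon=2\eta^{1/2}/p$. Then $|\mu\tau/2\pi p-1|\le\varepsilon$, $\varepsilon\ge\eta$, and $p^{3/2}\varepsilon\le2\eta^{1/4}\le1$. The Theorem applies with $p\varepsilon=2\eta^{1/2}$. ∎

The Theorem covers both kinds of resonance discussed in Ref. [4]. At weak coupling the Bogoliubov frequencies are $\omega_k=k^2/2+\mu+O(\mu^2)$. For a large integer $L$, the choice

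$$T_p=\frac{4\pi L}{L+1},\qquad\mu=\frac1{2L} \tag{19}$$

lies on the primary resonance $\omega_1T_p=2\pi$ to this accuracy, and allows $\tau=4\pi L$, $p=1$. Similarly, $T_p=12\pi L/(5L+1)$ with $\mu=1/4L$ lies on the two-mode resonance $(\omega_1+\omega_2)T_p=6\pi$, and allows $\tau=24\pi L$, $p=3$.

In either case we may take $\varepsilon=(\kappa/\mu T_p)^{2/3}$ whenever this is small and at least $\max(\mu,N^{-1/2})$. Then

$$n_t\le\nu\le C(\kappa/\mu)^{2/3}\qquad\text{for }t\le\mu^{-1}\exp\!\big[c(\mu/\kappa)^{1/3}\big]. \tag{20}$$

The power $2/3$ in the bound on $\nu$ cannot be improved.

**Proposition.** *There is an absolute constant $c_2>0$ with the following property. Fix $\varepsilon\le1$ and $N\ge2$. Take the parameters (19) with $\kappa=\mu T_p\varepsilon^{3/2}$. For all sufficiently large $L$, the ground state evolves to $\nu(t)\ge c_2\varepsilon$ at some time $t\le1/\mu\varepsilon$.*

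*Proof.* Put $v=\mu T_p=2\pi/(L+1)$, so that $e^{-iKT_p}=e^{2ivK}$. At fixed $N$, Eq. (6) with $\mu'=0$ bounds the Dyson series between kicks, uniformly in the cut-off. Its first-order term is $-iT_p$ times Eq. (3), up to $O(\mu^{3/2})$, and the remaining terms are $O(\mu^2)$.

Up to a phase, the one-period propagator is thus $1-ivH_{\rm eff}+o(v)$ on each vector in the domain of $K$, where

$$H_{\rm eff}=(N_+-2K)-\tfrac N2Z+\varepsilon^{3/2}V. \tag{21}$$

By the Trotter-Chernoff theorem [18], the stroboscopic evolution converges strongly to $e^{-iuH_{\rm eff}}$, with $u=\mu t$. The ground state converges to the uniform product state, since $\nu(0)\le C\mu^2$.

Suppose that $\nu\le a\varepsilon$ in the limiting evolution for all $u\le1/\varepsilon$. The energy is zero, $N_+-2K\le0$, and $|\langle V\rangle|\le2N\sqrt\nu$. Hence

$$\langle Q_1Q_2\rangle\le\langle Z\rangle\le4\varepsilon^{3/2}\sqrt\nu .$$

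Consider the operator $O=|0\rangle\langle1|$ on atom 1, in the momentum basis. It commutes with $N_+-2K$. Its commutator with $NZ/2$ has expectation at most $2\sqrt\nu\,\langle Q_1Q_2\rangle^{1/2}\le4(\varepsilon\nu)^{3/4}$ in modulus. Also $\langle[\cos\theta_1,O]\rangle=-\frac12+O(\sqrt\nu)$. Therefore

$$\frac{d\langle O\rangle}{du}=-\frac i2\varepsilon^{3/2}\big[1+O(\sqrt a)\big].$$

For a small absolute constant $a$, this gives $|\langle O\rangle|\ge\sqrt\varepsilon/4$ at $u=1/\varepsilon$, contradicting $|\langle O\rangle|\le\sqrt\nu\le\sqrt{a\varepsilon}$. The claim follows with $c_2=a/2$. ∎

To compare with first-order theory, we use the usual few-mode reduction of the GPE [4]. This is a leading-order calculation, and none of the proofs depend on it. Detune Eq. (19) to $\mu=(1+\epsilon_d\varepsilon)/2L$, and give the modes $k=\pm1$ the amplitude $\sqrt\varepsilon\,\alpha$. The mean-field form of Eq. (21), with the detuning included, reduces to

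$$i\frac{d\alpha}{d(\mu\varepsilon t)}=(\epsilon_d-3|\alpha|^2)\alpha+\frac12,\qquad\alpha(0)=0 .$$

At the cut-off $\epsilon_d=3^{4/3}/2$, the orbit approaches the hyperbolic point $\alpha=-3^{-1/3}$, whose exponent is $3^{5/6}/2$. First-order theory then predicts $n_t\propto N^{-1}\exp(3^{5/6}\mu\varepsilon t)$, which exhausts the condensate in a time of order $\ln N/\mu\varepsilon$. These parameters satisfy the Theorem with $\varepsilon$ replaced by $3\varepsilon$. The exact noncondensate fraction therefore stays below $C\varepsilon$ until $t=\mu^{-1}\exp(c/\sqrt\varepsilon)$.

We have shown that nonlinear detuning limits the depletion of a resonantly kicked BEC in the exact many-body dynamics. The saturation observed in Ref. [5] thus becomes, at weak coupling, a theorem valid for stretched-exponentially long times and arbitrarily large atom numbers. The result has definite limits. We have not evaluated its constants, and it does not cover the values $\kappa=0.5$, $g_TN=2.5$ simulated in Ref. [5]. The lower bound concerns $1-n_0$ rather than $n_t$, and we have not proved that $n_t$ oscillates. Stronger interactions, and periods incommensurate with the Talbot time, remain open.

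---

[1] Y. Castin and R. Dum, Phys. Rev. Lett. **79**, 3553 (1997).

[2] S. A. Gardiner *et al.*, Phys. Rev. A **62**, 023612 (2000); C. Zhang, J. Liu, M. G. Raizen, and Q. Niu, Phys. Rev. Lett. **92**, 054101 (2004).

[3] X. Han and B. Wu, arXiv:1506.04020.

[4] J. Reslen, C. E. Creffield, and T. S. Monteiro, arXiv:0707.1653; T. S. Monteiro, A. Rançon, and J. Ruostekoski, Phys. Rev. Lett. **102**, 014102 (2009).

[5] T. P. Billam and S. A. Gardiner, arXiv:1104.1521.

[6] S. A. Gardiner and S. A. Morgan, Phys. Rev. A **75**, 043621 (2007).

[7] T. P. Billam, P. Mason, and S. A. Gardiner, arXiv:1207.2821.

[8] Z. Ammari and S. Breteaux, arXiv:0906.3047; M. Rosenzweig, arXiv:1912.07585.

[9] N. Benedikter, C. Boccato, and U. Morellini, arXiv:2611.23493.

[10] T. Mori, T. Kuwahara, and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016); D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

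[11] P. Lochak, Russ. Math. Surv. **47**(6), 57 (1992).

[12] D. Bambusi, Math. Z. **230**, 345 (1999).

[13] T. Kato, Math. Ann. **162**, 258 (1966). The dyadic argument in Lemma 1 is in the spirit of L. C. Young, Acta Math. **67**, 251 (1936).

[14] D. L. Shepelyansky, Phys. Rev. Lett. **70**, 1787 (1993); L. Rebuzzini, S. Wimberger, and R. Artuso, arXiv:nlin/0410015.

[15] S. Blanes, F. Casas, J. A. Oteo, and J. Ros, Phys. Rep. **470**, 151 (2009).

[16] I. Arad, T. Kuwahara, and Z. Landau, J. Stat. Mech. (2016) 033301.

[17] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[18] S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, 1986), Ch. 1, Theorem 6.5. If $U_v$ are contractions and $(U_v-1)/v$ converges strongly on a core to the generator $A$ of a contraction semigroup, then $U_v^{\lfloor u/v\rfloor}\to e^{uA}$ strongly, uniformly for bounded $u$.
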